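\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Asymptotic shape and absence of healing\\[1mm] for anchored spirals in driven curvature flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the long-time behavior, uniformly in space, of spiral curves that are anchored on a circle and move by driven curvature flow. Every bounded, uniformly continuous perturbation of the rigidly rotating spiral, of any size, converges to a profile that travels outward. For regular curves that wind outward at infinity, the error is of order $1/t$, and the profile on an arbitrarily short interval determines the entire initial curve. In this class, no solution other than the rotating spirals themselves converges uniformly to a rotating spiral, and all other solutions approach their profile at exactly the rate $1/t$. The proofs combine barriers, a compactification of time in the far field, and a Dirichlet quotient that decreases because the curve stretches.
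\end{abstract}

\section{Introduction and main results}

A spiral wave that is pinned to an obstacle keeps sending fronts into the surrounding medium. A disturbance of the wave is smoothed by line tension and, at the same time, carried away from the core by these fronts. Whether it ever disappears depends on the competition between the two effects. For reaction-diffusion systems, the underlying spectral theory is developed in \cite{SS}. We study the question when the spiral arm is a curve that moves with normal velocity $V+D\kappa$ and meets a circle of radius $R$ at a right angle. Here $\kappa$ is the signed curvature and $V,D>0$.

Li and Scheel \cite{LS} constructed a rigidly rotating, asymptotically Archimedean spiral for this problem. They also outlined a proof that small perturbations remain small, and left their asymptotics open. From a linear model equation, they predicted that perturbations do not heal but freeze into a profile that travels outward \cite[\S6]{LS}. The sequel \cite{CLMXYS} treats existence and instabilities for a fourth-order law.

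Other convergence results concern bounded regions. Giga, Ishimura, and Kohsaka \cite{GIK} studied existence and stability of spirals in an annulus. For curves attached to a point, Forcadel, Imbert, and Monneau \cite{FIM} proved locally uniform convergence along subsequences, for bounded perturbations that are wound at least as tightly as the spiral.

Lack of healing is known for \emph{closed} expanding fronts; see \cite{Rou,RR} for reaction-diffusion equations. The result closest to ours is due to Yagisita \cite{Yag}. He showed that closed star-shaped curves expanding under the present law have an asymptotic shape, that this shape determines the curve, and that such shapes are dense. A spiral differs in two respects. It is not compact, and part of it remains near the core, where diffusion never weakens and new front is produced for all time.

We now describe our results. Measuring length in units of $D/V$ and time in units of $D/V^2$, we may assume $V=D=1$, with $R>0$ arbitrary. A curve with polar angle $\Phi(t,r)\in\R$ at radius $r$ then evolves by \cite[\S2]{LS}
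\begin{equation}\label{pde}
\Phi_t=\frac{r\Phi_{rr}-(1+r^2\Phi_r^2)^{3/2}+r^2\Phi_r^3+2\Phi_r}{r(1+r^2\Phi_r^2)},\quad r>R,\qquad \Phi_r(t,R)=0 .
\end{equation}
The rotating spiral of \cite{LS} is the solution
\begin{equation}\label{xi}
\xi(t,r)=\phi_*(r)-\omega t,\qquad \phi_*(r)=\omega(r+\log r)+\mathrm{const}+\rmO(1/r),\qquad\omega>0 .
\end{equation}
We will also use $\xi$ as a coordinate. Fix $\nu\in(0,1)$ and set
\begin{align*}
\mc Y&=\{\Phi_0\in C^{2,\nu}_{\rm loc}([R,\infty)):\ \Phi_0'(R)=0,\ \sup(|\Phi_0'|+|\Phi_0''|)<\infty\},\\
\mc X&=\{\Phi_0\in\mc Y:\ \liminf_{r\to\infty}\Phi_0'(r)>0\}.
\end{align*}
Data in $\mc Y$ generate unique global classical solutions; see Proposition \ref{p:exist}. The class $\mc X$ involves no smallness. Its curves may wind back and forth in any bounded region, and their pitch at infinity may differ from that of $\phi_*$.

\begin{theorem}[Asymptotic shape]\label{t:shape}
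Let $\Phi_0\in\mc X$. There are constants $C,\beta>0$, a phase $\theta_\infty\in\R$, and a smooth function $F:\R\to\R$ with $C^{-1}\le F'\le C$, such that for all $t\ge0$ and $r\ge R$,
\begin{align}
|\Phi(t,r)-F(\xi(t,r))|&\le \frac{C}{t+r},\label{e:shape}\\
|\Phi(t,r)-\xi(t,r)-\theta_\infty|&\le C\rme^{\beta\xi(t,r)}.\label{e:phase}
\end{align}
\end{theorem}

We call $F$ the \emph{shape} of the solution, and prove the theorem in Section \ref{s:4}. By \eqref{e:phase}, the curve converges exponentially to a rotated spiral on bounded sets. By \eqref{e:shape}, its point with angle $\theta\in\R$ lies at radius
\[
r=t-\log t+\omega^{-1}F^{-1}(\theta)+\mathrm{const}+\rmo(1).
\]
The profile predicted in \cite{LS} therefore exists, with the variable $r-t$ of their model equation replaced by $r+\log r-t$.

\begin{theorem}[No healing]\label{t:heal}
Let $\Phi_0^1,\Phi_0^2\in\mc X$ have shapes $F^1,F^2$. If $F^1-F^2$ vanishes on an interval, or merely to infinite order at one point, then $\Phi^1_0=\Phi^2_0$. Moreover, if $\Phi_0\in\mc X$ and $\Phi_0-\phi_*$ is not constant, then
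\begin{equation}\label{e:sharp}
\liminf_{t\to\infty}\ \inf_{\theta\in\R}\ \sup_{r\ge R}|\Phi-\xi-\theta|>0,\qquad
\liminf_{t\to\infty}\ t\,\sup_{r\ge R}|\Phi-F(\xi)|>0 .
\end{equation}
\end{theorem}

The proof is in Section \ref{s:5}. Thus the limiting position of one arm in an arbitrarily narrow sector identifies the initial curve. No nontrivial perturbation in $\mc X$ decays uniformly, and the rate in \eqref{e:shape} is optimal for each of them.

The flow does not increase uniform distances, so it extends by continuity from $\mc Y$ to all uniformly continuous data. For these solutions we obtain convergence with no condition on the slope.

\begin{theorem}[Bounded perturbations of any size]\label{t:buc}
Let $\Phi_0-\phi_*$ be bounded and uniformly continuous. Then there is a continuous nondecreasing function $F$ such that $\sup_{r\ge R}|\Phi(t,r)-F(\xi(t,r))|\to0$ as $t\to\infty$.
\end{theorem}

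We prove this in Section \ref{s:6}, where we also show that shapes can be prescribed approximately. Sections \ref{s:2} and \ref{s:3} collect equivalent forms of \eqref{pde} and a priori bounds. Constants may depend on $R$ and on the initial data, and all $\rmO$-terms in $r$ are uniform in $t$.

\section{The flow in polar and in traveling coordinates}\label{s:2}

We write \eqref{pde} as $\Phi_t=A(r,\Phi_r)\Phi_{rr}+B(r,\Phi_r)$, where
\[
A(r,p)=\frac1{1+r^2p^2},\qquad B(r,p)=\frac pr\bigl(1+A(r,p)\bigr)-\sqrt{r^{-2}+p^2}.
\]
Let $p=\Phi_r$, and let $\psi=\arctan(rp)$ be the angle between the curve and the radial direction. Then \eqref{pde} has the divergence form
\begin{equation}\label{e:div}
r\Phi_t=\psi_r+p-\sqrt{1+r^2p^2}.
\end{equation}
Differentiation in $r$ gives the two equivalent equations
\begin{align}
p_t&=\mc N[p]:=Ap_{rr}+(A_r+A_pp_r+B_p)p_r+B_r,\label{e:p}\\
\psi_t&=\cos^2\!\psi\;\psi_{rr}+\Bigl(\frac{\sin^2\psi}r-\sin\psi\Bigr)\psi_r+\frac{\cos\psi\,(r-2\sin\psi)}{r^2},\label{e:psi}
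\end{align}
with $p=\psi=0$ at $r=R$. The partial derivatives of $A$ and $B$ are
\begin{equation}\label{e:AB}
\begin{aligned}
A_r&=-\tfrac2r\sin^2\!\psi\cos^2\!\psi,& r^2B_r&=\cos\psi-p\,(1+\cos^2\!\psi+2\sin^2\!\psi\cos^2\!\psi),\\
A_p&=-2r\sin\psi\cos^3\!\psi,& B_p&=-\sin\psi+\tfrac1r(1+\cos^2\!\psi-2\sin^2\!\psi\cos^2\!\psi).
\end{aligned}
\end{equation}

We use the following facts from \cite[Theorem 3.1 and Proposition 3.2]{LS}. For every $R>0$ there is a solution $\phi_*(r)-\omega t$ of \eqref{pde} with $\omega>0$ and
\begin{equation}\label{e:ell}
\ell(r):=\phi_*'(r)=\lambda(\alpha),\qquad\alpha=1/r,\qquad \lambda(\alpha)=\omega+\omega\alpha+\rmO(\alpha^2).
\end{equation}
Near $\alpha=0$, the graph of $\lambda$ lies in a center manifold of class $C^k$ for every $k$, so $\lambda$ is smooth on $[0,1/R]$. In particular, $\phi_*\in\mc X$.

For large $r$ we have $\ell\geq\omega/2$, and we may write $\Phi(t,r)=f(t,\xi)$ and $P=f_\xi=p/\ell$. Then $\Phi_t=f_t-\omega P$ and $\Phi_{rr}=\ell^2f_{\xi\xi}+\ell'P$. Substituting $-\omega=A(r,\ell)\ell'+B(r,\ell)$, we find that wherever $P>0$, equation \eqref{pde} reads
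\begin{equation}\label{e:f}
f_t=\alpha^2\bigl[\mc A(\alpha,f_\xi)f_{\xi\xi}+\mc G(\alpha,f_\xi)\bigr],\qquad \alpha_\xi=-\frac{\alpha^2}{\lambda(\alpha)},\qquad\alpha_t=\omega\alpha_\xi ,
\end{equation}
where $\mc A=\ell^2/(\alpha^2+\ell^2P^2)$ and
\[
\mc G=P(\ell'+\alpha\ell)\Bigl(\frac1{\alpha^2+\ell^2P^2}-\frac1{\alpha^2+\ell^2}\Bigr)+\frac{P^2-1}{P\sqrt{\alpha^2+\ell^2}+\sqrt{\alpha^2+\ell^2P^2}} .
\]
Since $\ell'=-\alpha^2\lambda'(\alpha)$, both coefficients are smooth up to $\alpha=0$, and
\begin{equation}\label{e:f0}
\mc A(0,P)=\frac1{P^2},\qquad \mc G(0,P)=\frac{P^2-1}{2\omega P}.
\end{equation}
At fixed $\xi$, the factor $\alpha^2$ is integrable in time. To exploit this, we need bounds on $P$, $1/P$, and $P_\xi$.

\section{Global existence and a priori bounds}\label{s:3}

Sub- and supersolutions of \eqref{pde} on $r\geq R$ are understood to be classical, to satisfy the boundary condition, and to have bounded $r$-derivative.

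\begin{proposition}\label{p:exist}
A subsolution that starts below a supersolution remains below it. For $\Phi_0\in\mc Y$, there is a unique global classical solution with bounded $\Phi_r$. It is smooth for $t>0$, $\Phi_t$ is bounded, and all derivatives of $\Phi_r$ are bounded on $\{t\ge1,\ r\le L\}$ for every $L$. Any two such solutions satisfy
\begin{equation}\label{e:contr}
\sup_r|\Phi^1(t,r)-\Phi^2(t,r)|\le\sup_r|\Phi^1_0(r)-\Phi^2_0(r)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ be the subsolution minus the supersolution. By \eqref{e:div},
\[
rw_t\le(r\bar aw_r)_r+r\bar bw_r,\qquad (Cr^2)^{-1}\le\bar a\le1,\qquad|\bar b|\le C .
\]
We multiply by $w_+\varpi$, where $\varpi=\rme^{-(1+Kt)r^2}$, integrate by parts, and use Young's inequality. For $t\le1/K$ this gives
\[
\frac{\rmd}{\rmd t}\int rw_+^2\varpi\,\rmd r\le\int\Bigl(\frac{(4r\bar a+|\bar b|)^2}{2\bar a}-Kr^2\Bigr)rw_+^2\varpi\,\rmd r ,
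\]
which is nonpositive for large $K$. Iteration in time proves the comparison principle. Uniqueness and \eqref{e:contr} follow, because constants can be added to solutions.

For existence we approximate by annuli, as in \cite{FIM}. Impose Neumann conditions at both ends of $[R,L]$, after cutting off $\Phi_0'$ smoothly on $[L-1,L]$. By \eqref{e:AB}, $B_r<0$ for $p>1$ and $B_r>0$ for $p<0$. The maximum principle for \eqref{e:p} gives $|p|\le\max\{1,\sup|\Phi_0'|\}$, so the classical solution is global \cite{LSU}. Comparison with $\Phi(0,\cdot)\pm Ct$, and then with time translates, gives $|\Phi_t|\le C$ independently of $L$.

The equation now bounds $\Phi_{rr}$ on bounded $r$-intervals, uniformly in $t\geq0$. By interpolation, $\Phi_r$ is $\frac12$-H\"older continuous in $t$ there. Schauder estimates \cite{LSU} allow us to let $L\to\infty$ and yield the remaining bounds.
\end{proof}

Next we show that pieces of the curve with $\Phi_r<0$ disappear in finite time.

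\begin{proposition}\label{p:unfold}
Let $\Phi_0\in\mc X$. There are $T_0,r_0,\eps_0>0$ such that $\Phi_r>0$ for $t\ge T_0$, $r>R$, and such that $\Phi_r\ge\eps_0$ for all $t\ge0$, $r\ge r_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that for large $C_0$,
\begin{equation}\label{e:chi}
\chi:=\frac\pi2-\psi\le\bar\chi:=\frac{C_0(1+t)}r .
\end{equation}
This holds at $t=0$ because $\liminf\Phi_0'>0$, and it is trivial where $\bar\chi\ge\pi$. In the remaining region, $r>\max\{2,R\}$ and $(1+t)/r<\pi/C_0$. There, \eqref{e:psi} gives $\chi_t\le\cos^2\!\psi\,\chi_{rr}+d\chi_r$ with $|d|\le3/2$, whereas
\[
\bar\chi_t-\cos^2\!\psi\,\bar\chi_{rr}-d\bar\chi_r\ge\frac{C_0}r\Bigl(1-\frac52\,\frac{1+t}r\Bigr)\ge0 .
\]
The maximum principle for bounded functions and bounded coefficients proves \eqref{e:chi}. In particular, on each finite time interval, $p=r^{-1}\cot\chi$ has a positive lower bound for large $r$.

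\emph{Step 2.} Let $\mu(t)=\inf_r\psi(t,r)\le0$. If $\mu(t)<0$, then by \eqref{e:chi} the infimum is attained in $R<r<C_0(1+t)$. Hence $\mu>-\pi/2$, $\mu$ is locally Lipschitz for $t>0$, and \eqref{e:psi} gives
\[
\mu'\ge\frac{\cos\mu}{C_0(1+t)}\qquad\text{almost everywhere on }\{\mu<0\}.
\]
Since $1/(1+t)$ is not integrable, there is $T_0>1$ with $p\ge0$ for $t\ge T_0-1$. The strong maximum principle and Hopf's lemma, applied to \eqref{e:p}, give $p>0$ for $r>R$ and $p_r(t,R)>0$ when $t\ge T_0$.

\emph{Step 3.} Fix a smooth function $p_0$ with $p_0(R)=0$, $p_0>0$ on $(R,\infty)$, and $p_0=1+4/r$ for $r\ge r_*:=\max\{28,R+1\}$. We show that $\mc N[\eps p_0]\ge0$ for small $\eps>0$. On $[R,r_*]$, we have $\mc N[\eps p_0]\to r^{-2}$ uniformly as $\eps\to0$. For $r\ge r_*$, the terms $Ap_{rr}$ and $A_rp_r$ are positive at $p=\eps p_0$. With $\underline\psi=\arctan(\eps rp_0)$ and $4\eps\le1$, the other terms and \eqref{e:AB} give
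\[
r^2\mc N[\eps p_0]\ge-\frac{32\eps^2}r+4\eps\Bigl(\sin\underline\psi-\frac2r\Bigr)+\cos\underline\psi-3\eps\Bigl(1+\frac4r\Bigr)\ge\eps\Bigl(1-\frac{28}r\Bigr)\ge0 .
\]
By Steps 1 and 2, $\eps p_0\le p(T_0,\cdot)$ for small $\eps$. The subsolution $\underline\psi$ of \eqref{e:psi} has bounded derivatives, so $\psi-\underline\psi$ satisfies a linear inequality with bounded coefficients. Therefore $p\ge\eps p_0$ for $t\ge T_0$. Step 1 covers $t\le T_0$.
\end{proof}

Thus $P$ stays in a compact subset of $(0,\infty)$ for $r\ge r_0$. We will enlarge $r_0$ finitely many times.

\begin{proposition}\label{p:c2}
If $\Phi_0\in\mc X$, then $\Phi_{rr}$ is bounded on $[0,\infty)\times[R,\infty)$.
\end{proposition}

\begin{proof}
On bounded $r$-intervals, this follows from the bound on $\Phi_t$. For $r\ge r_0$ we use Bernstein's method. Write $P=h(v)$ with $h(v)=v^{-2/3}$. Differentiating \eqref{e:f} in $\xi$ gives
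\[
v_t=\alpha^2\bigl[\mc Av_{\xi\xi}+Hv_\xi^2+g_1v_\xi+g_0\bigr],\qquad H=\mc A\,\frac{h''}{h'}+\mc A_P\,h',
\]
with coefficients that are smooth in $(\alpha,v)$ up to $\alpha=0$. By \eqref{e:f0}, $H(0,v)=-\frac13v^{1/3}$. For large $r_0$, we therefore have $H_v\le-2\delta<0$ on the range of the solution.

A second differentiation shows that $y=v_\xi$ satisfies
\[
y_t=\alpha^2\bigl[\mc Ay_{\xi\xi}+\rmO(1+|y|)\,y_\xi+H_vy^3+\rmO(1+y^2)\bigr].
\]
Hence both $Y=y$ and $Y=-y$ satisfy
\begin{equation}\label{e:Y}
Y_t\le\alpha^2\bigl[\mc AY_{\xi\xi}+CY|Y_\xi|-\delta Y^3\bigr]\qquad\text{wherever }Y\ge C .
\end{equation}

Given $\xi_0\in\R$, let $t_0\ge0$ be the first time at which the window $|\xi-\xi_0|\le1$ lies in $r\ge r_0$. Either $t_0=0$, or the window lies in a fixed bounded $r$-interval at time $t_0$. In both cases, $|y(t_0,\cdot)|$ is bounded on the window independently of $\xi_0$. Set $Z=K/d$, where $d=1-(\xi-\xi_0)^2$. Then
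\[
\mc AZ''+CZ|Z'|-\delta Z^3\le d^{-3}\bigl(10\mc AK+2CK^2-\delta K^3\bigr)<0
\]
for large $K$, independent of $\xi_0$. We may also assume $Z>|y|$ at time $t_0$. Since $Z$ blows up at the ends of the window, \eqref{e:Y} excludes a first contact between $Y$ and $Z$. Thus $|y(t,\xi_0)|\le K$ for all $t\ge t_0$. This bounds $f_{\xi\xi}$, and hence $\Phi_{rr}$, outside a bounded $r$-interval.
\end{proof}

Now let $\Phi^1,\Phi^2$ be solutions with data in $\mc X$. Their difference $w=\Phi^1-\Phi^2$ solves
\begin{equation}\label{e:lin}
w_t=aw_{rr}+bw_r,\qquad w_r(t,R)=0 ,
\end{equation}
where, with $p_s=s\Phi^1_r+(1-s)\Phi^2_r$,
\[
a(t,r)=A(r,\Phi^1_r),\qquad b(t,r)=\int_0^1\bigl(A_p(r,p_s)\Phi^2_{rr}+B_p(r,p_s)\bigr)\,\rmd s .
\]
By \eqref{e:AB} and Propositions \ref{p:exist}--\ref{p:c2}, for all $t\geq0$ and $r\geq R$,
\begin{equation}\label{e:ab}
C^{-1}r^{-2}\le a\le\min\{1,Cr^{-2}\},\qquad a_r=\rmO(r^{-2}),\qquad b=-1+r^{-1}+\rmO(r^{-2}).
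\end{equation}

\section{Convergence to the asymptotic shape}\label{s:4}

We treat the far field first, then the core, and finally the region in between.

\begin{proof}[Proof of Theorem \ref{t:shape}]
\emph{The far field.} By \eqref{e:f} and Section \ref{s:3}, $|f_t|\le C\alpha^2\le-C'\alpha_t$ for $r\ge r_0$. Every line $\xi=\mathrm{const}$ eventually stays in this region, and $\alpha\to0$ along it. Hence $F(\xi)=\lim_{t\to\infty}f(t,\xi)$ exists for all $\xi\in\R$, and
\begin{equation}\label{e:far}
|\Phi(t,r)-F(\xi)|\le C/r\qquad\text{for }r\ge r_0 .
\end{equation}

To show smoothness, we compactify time, following the idea of \cite[\S6]{LS}. For large $t$, let $\tau$ be the value of $\alpha$ at $\xi=0$. Then $\tau$ decreases to zero, and $t\tau\to1$. As a function of $\xi$, $\alpha$ solves $\alpha_\xi=-\alpha^2/\lambda(\alpha)$ with initial value $\tau$. On bounded $\xi$-intervals, $\alpha/\tau$ is therefore smooth up to $\tau=0$, where it equals $1$. Equation \eqref{e:f} becomes
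\begin{equation}\label{e:tau}
-f_\tau=\frac{\lambda(\tau)}\omega\,\frac{\alpha^2}{\tau^2}\,\bigl[\mc A(\alpha,f_\xi)f_{\xi\xi}+\mc G(\alpha,f_\xi)\bigr].
\end{equation}
This equation is uniformly parabolic in the time $-\tau$, with coefficients smooth up to $\tau=0$. As $f_\tau$ and $f_{\xi\xi}$ are bounded, $f_\xi$ is H\"older continuous. Interior Schauder estimates show that $f$ is smooth in $(\tau,\xi)$ up to $\tau=0$. Thus $F$ is smooth and inherits the bounds on $P$. Evaluating \eqref{e:tau} at $\tau=0$, we also find
\begin{equation}\label{e:E}
\lim_{t\to\infty}t\,\bigl(F(\xi)-f(t,\xi)\bigr)=\frac{F''(\xi)}{F'(\xi)^2}+\frac{F'(\xi)^2-1}{2\omega F'(\xi)} .
\end{equation}

\emph{The core.} The perturbation $u=\Phi-\xi$ solves \eqref{e:lin}. Its derivative $z=u_r$ solves $z_t=(az_r+bz)_r$ with $z(t,R)=0$, so that $|z|_t\le(a|z|_r+b|z|)_r$ in the sense of distributions. For an exponentially decaying weight $\eta>0$ of class $C^{1,1}$, it follows that
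\begin{equation}\label{e:L1}
\frac{\rmd}{\rmd t}\int_R^\infty|z|\,\eta\,\rmd r\le\int_R^\infty|z|\,(a\eta''+d\eta')\,\rmd r,\qquad d=a_r-b .
\end{equation}
Here we dropped the nonpositive boundary term $-a\eta|z_r|$ at $r=R$.

By \eqref{e:ab}, we can choose $r_0$ with $d\ge\frac12$ for $r\ge r_0$, and then $K\ge1$ with $aK+d\ge1$ on $[R,r_0]$. Set $k=K/(5K-1)\le\frac14$ and
\[
\eta=5K-\rme^{K(r-r_0)}\quad(r\le r_0),\qquad\eta=(5K-1)\rme^{-k(r-r_0)}\quad(r\ge r_0).
\]
Then $a\eta''+d\eta'\le\eta'<0$ on $[R,r_0]$, and $a\eta''+d\eta'\le-k\eta/4$ on $[r_0,\infty)$. Hence \eqref{e:L1} gives $\int|z|\eta\le C\rme^{-2\beta_0t}$ for some $\beta_0\in(0,1]$.

Interpolating with the derivative bounds of Proposition \ref{p:exist}, we see that all $r$-derivatives of $z$ are $\rmO(\rme^{-\beta_0t})$ on bounded intervals. The same is then true of $u_t=az_r+bz$. Thus there is a constant $\theta_\infty$ such that
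\begin{equation}\label{e:core}
\|u(t,\cdot)-\theta_\infty\|_{C^j([R,L])}\le C_{j,L}\,\rme^{-\beta_0t}\qquad\text{for all $j$, $L$, and $t\ge1$}.
\end{equation}

\emph{The intermediate region.} Let $W=\rme^{\beta_0g}$ with $g=r+\log r-K_1/r-t$. For $r\ge r_1:=\max\{r_0,1,\sqrt{K_1}\}$ we have $g_r\le3$ and $g_{rr}<0$, and we may assume $b\leq-\frac12$. By \eqref{e:ab},
\[
\frac{W_t-aW_{rr}-bW_r}{\beta_0W}=-1-bg_r-a(\beta_0g_r^2+g_{rr})\ge\frac{K_1/2-C}{r^2},
\]
with $C$ independent of $K_1$. So $W$ is a supersolution for large $K_1$.

A multiple of $W$ dominates $|u-\theta_\infty|$ for $r\le r_1$, by \eqref{e:core}. It also does so at $t=0$ and as $r\to\infty$, since $u$ grows at most linearly. The maximum principle gives $|u-\theta_\infty|\le CW$ everywhere. By \eqref{xi}, this is \eqref{e:phase} with $\beta=\beta_0/\omega$.

Letting $t\to\infty$ at fixed $\xi$ gives $|F(\xi)-\xi-\theta_\infty|\le C\rme^{\beta\xi}$. Thus $|\Phi-F(\xi)|\le2C\rme^{\beta\xi}$, which is exponentially small in $t$ for $r\le\max\{t/2,r_0\}$. For all other $r$ we use \eqref{e:far}. This proves \eqref{e:shape}.
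\end{proof}

\section{Absence of healing}\label{s:5}

We bound solutions of \eqref{e:lin} from below by means of a Dirichlet quotient. The method goes back to Agmon and Nirenberg \cite{AN}; see \cite{Poon} for a version with time-dependent weights. A bounded quotient only excludes superexponential decay. We need the quotient to be integrable in time, and we obtain this from the stretching of the curve.

Let $m(t,r)>0$ be a weight and $c(t,r)$ a transport velocity, both continuous and piecewise $C^1$. Define
\[
I=\int_R^\infty w^2m\,\rmd r,\qquad J=\int_R^\infty aw_r^2m\,\rmd r,\qquad\Lambda=\frac JI,
\]
and
\[
q=b+c-a_r-\frac{am_r}m,\qquad\gamma=\frac{m_t+(cm)_r}m,\qquad\sigma=c_r-\frac{a_t+ca_r}{2a}.
\]

\begin{proposition}\label{p:freq}
Let $w$ be the difference of two solutions with data in $\mc X$. Suppose that $c,q,\gamma,\sigma$ are bounded, that $c(t,R)\ge0$, and that $m$ decays exponentially in $r$, locally uniformly in $t$. Then, for $t>0$ and as long as $I>0$,
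\begin{align}
I'&\ge-3J+\int\Bigl(\gamma-\frac{q^2}a\Bigr)w^2m\,\rmd r,\label{e:I}\\
I\Lambda'&\le\int\Bigl(\gamma-2\sigma+\frac{q^2}{2a}\Bigr)aw_r^2m\,\rmd r-\Lambda\int\gamma w^2m\,\rmd r.\label{e:Lam}
\end{align}
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(m\,\rmd r)$, and let $Sw=m^{-1}(amw_r)_r$. Then $w_t+cw_r=Sw+qw_r$ and $\langle w,Sw\rangle=-J$. Integration by parts gives
\begin{align*}
I'&=2\langle w,Sw+qw_r\rangle+\int\gamma w^2m\,\rmd r+(cmw^2)\big|_{r=R},\\
J'&=-2\langle Sw,Sw+qw_r\rangle+\int(\gamma-2\sigma)aw_r^2m\,\rmd r .
\end{align*}
For the second identity, use $2cw_r(amw_r)_r=\frac c{am}\bigl((amw_r)^2\bigr)_r$. Both computations are carried out on $[R,L]$ first. The terms at $r=L$ vanish as $L\to\infty$, because $w_r$ and $w_t$ are bounded.

Now \eqref{e:I} follows from $2|\langle w,qw_r\rangle|\le J+\int a^{-1}q^2w^2m\,\rmd r$. For \eqref{e:Lam}, note that $\zeta=Sw+\Lambda w$ is orthogonal to $w$. The scalar products in $I\Lambda'=J'-\Lambda I'$ therefore add up to
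\[
-2\langle\zeta,Sw+qw_r\rangle=-2\langle\zeta,\zeta+qw_r\rangle\le\tfrac12\langle qw_r,qw_r\rangle .\qedhere
\]
\end{proof}

The next result shows that two distinct solutions cannot approach each other at the rate in \eqref{e:shape}.

\begin{proposition}\label{p:back}
If two solutions with data in $\mc X$ satisfy $|\Phi^1-\Phi^2|\le C/(1+t)$, then $\Phi^1_0=\Phi^2_0$.
\end{proposition}

\begin{proof}
Suppose that $w=\Phi^1-\Phi^2$ does not vanish identically at $t=0$.

\emph{Step 1: a weight adapted to the moving curve.} Let $\psi$ be the angle associated with $\Phi^1$, so that $a=\cos^2\psi$. By \eqref{e:div}, the normal velocity of this curve is
\[
n=-r\Phi^1_t\cos\psi=1+\kappa,\qquad-\kappa=\psi_r\cos\psi+r^{-1}\sin\psi .
\]
We take for $c$ the radial component of the normal motion, and for $m$ a multiple of the arclength density $a^{-1/2}$:
\begin{equation}\label{e:cm}
c=n\sin\psi,\qquad m=a^{-1/2}\,r^{1/2}\exp\bigl(-\xi_+^{5/4}\bigr).
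\end{equation}
Differentiating $\Phi^1_t=-n/(r\cos\psi)$ in $r$ gives $\psi_t+c\psi_r=(n/r-n_r)\cos\psi$. Hence
\[
\sigma=c_r+(\psi_t+c\psi_r)\tan\psi=-\kappa n,\qquad
\gamma=\sigma+\frac c{2r}-\frac54\,\xi_+^{1/4}(c\ell-\omega).
\]
So $\sigma$ is the rate at which the curve stretches, and it involves no third derivatives of $\Phi^1$.

By Section \ref{s:3}, $\cos\psi$ and $\psi_r$ are $\rmO(r^{-1})$, and $\sin\psi=1+\rmO(r^{-2})$. Therefore
\[
\sigma=r^{-1}+\rmO(r^{-2}),\qquad c=1-r^{-1}+\rmO(r^{-2}).
\]
By \eqref{e:ell} and \eqref{e:ab}, both $c\ell-\omega$ and $b+c$ are $\rmO(r^{-2})$. Since $\xi_+\le Cr$, we also have $m_r/m=\rmO(r^{1/4})$. Altogether,
\begin{equation}\label{e:orders}
\gamma=\frac3{2r}+\rmO(r^{-7/4}),\qquad q=\rmO(r^{-7/4}),\qquad\frac{q^2}a=\rmO(r^{-3/2}).
\end{equation}

In particular, $\gamma$, $\sigma$, and $q^2/a$ are bounded, and $c(t,R)=0$. Proposition \ref{p:freq} gives $\Lambda'\le C\Lambda$ and $(\log I)'\ge-3\Lambda-C$. As $I>0$ for small $t$, we conclude that $w(t,\cdot)\not\equiv0$ for every finite $t$.

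\emph{Step 2: modification near the core.} By \eqref{e:orders}, there is $r_2>R$ such that for $r\ge r_2$ and all $t>0$,
\[
\tfrac12\le c\le2,\qquad\gamma-\frac{q^2}a\ge\frac7{5r},\qquad\gamma-2\sigma+\frac{q^2}{2a}\le0 .
\]
We keep \eqref{e:cm} for $r\ge r_2$. On $[R,r_2]$ we redefine $c$ and $m$ by
\[
c(t,r)=c(t,r_2)\,\rme^{K(r-r_2)},\qquad\frac{m_r}m=\frac{b+c-a_r}a ,
\]
with $m$ continuous at $r_2$. On this interval, $q=0$ and
\[
\gamma=c\Bigl(K+\frac{m_r}m\Bigr)+\frac{m_t}m,\qquad
2\sigma-\gamma=c\Bigl(K-\frac{a_r}a-\frac{m_r}m\Bigr)-\frac{a_t}a-\frac{m_t}m .
\]
Since $0<c\le2$, the ratio $m_r/m$ is bounded independently of $K>0$. Fix $K$ so that both brackets are at least $1$.

For large $t$ we have $\xi(t,r_2)<0$. Then $a$ and $m$ on $[R,r_2]$ depend on $t$ only through $\Phi^j_r$ and $\Phi^j_{rr}$, $j=1,2$. By \eqref{e:core} and \eqref{pde}, the time derivatives of these functions tend to zero. So $a_t/a\to0$ and $m_t/m\to0$ uniformly on $[R,r_2]$, while $c$ has a positive lower bound. Consequently, there are $T,L>0$ such that
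\begin{equation}\label{e:signs}
\gamma-\frac{q^2}a\ge\frac7{5(r+L)},\qquad\gamma-2\sigma+\frac{q^2}{2a}\le0\qquad\text{for all }t\ge T,\ r\ge R .
\end{equation}

\emph{Step 3: growth of $I$.} We now use the modified $c$ and $m$. Step 1 gives $I(T)>0$. By Proposition \ref{p:freq} and \eqref{e:signs}, for $t\geq T$,
\begin{equation}\label{e:odes}
\Lambda'\le-\Gamma\Lambda,\qquad(\log I)'\ge\Gamma-3\Lambda,\qquad\Gamma:=\frac1I\int\frac{7\,w^2m}{5(r+L)}\,\rmd r>0 .
\end{equation}
Hence $\Lambda$ is bounded, and $I(t)\ge C^{-1}\rme^{-Ct}$.

For large $t$, we have $\xi\ge r/C$ in the region $r+L\ge\frac{21}{20}t$. Since $w$ is bounded and $m\le Cr^{3/2}\exp(-\xi_+^{5/4})$, this region contributes at most $C\exp(-t^{5/4}/C)=\rmo(I)$ to $I$. Therefore, for large $t$,
\[
\Gamma\ge\frac75\cdot\frac{20}{21}\cdot\frac{1-\rmo(1)}t\ge\frac5{4t}.
\]
The first inequality in \eqref{e:odes} now gives $\Lambda=\rmO(t^{-5/4})$, which is integrable. The second then gives $I(t)\ge C^{-1}t^{5/4}$.

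On the other hand, the assumed decay of $w$ implies
\[
I(t)\le Ct^{-2}\int_R^{2t}r^{3/2}\,\rmd r+\rmo(1)\le C't^{1/2}.
\]
This is a contradiction.
\end{proof}

To pass from local to global information on the shape, we use a unique continuation theorem of Escauriaza and Fern\'andez, in the following special case of \cite[Theorem 1]{EFV}. Let $g>0$ and $U$ be smooth on $\{0\leq\tau\leq4,\ |x|\leq2\}$, and suppose that
\[
|U_\tau+(gU_x)_x|\le C(|U|+|U_x|).
\]
If $U(0,\cdot)$ vanishes to infinite order at $x=0$, then $U(0,x)=0$ for $|x|<1$.

\begin{proof}[Proof of Theorem \ref{t:heal}]
By \eqref{e:tau}, the difference $U=f^1-f^2$ solves an equation $U_\tau+gU_{\xi\xi}+\tilde gU_\xi=0$. The function $U$ and the coefficients $g>0$, $\tilde g$ are smooth up to $\tau=0$. After parabolic rescaling, the theorem just quoted shows that the set where $F^1-F^2$ vanishes to infinite order is open. This set is also closed, and it is nonempty by assumption. Hence $F^1=F^2$ on $\R$. Estimate \eqref{e:shape} and Proposition \ref{p:back} give $\Phi^1_0=\Phi^2_0$.

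Now suppose that $\Phi_0-\phi_*$ is not constant. The shape of $\phi_*+\theta$ is $\xi\mapsto\xi+\theta$, so $F(\xi)-\xi$ is not constant. Together with \eqref{e:shape}, this proves the first inequality in \eqref{e:sharp}.

If the second inequality failed, the right-hand side of \eqref{e:E} would vanish identically. Then $Q=(F')^{-2}-1$ would solve $Q'=-Q/\omega$ on $\R$. Since $Q$ is bounded, this forces $F'\equiv1$, which we have just excluded.
\end{proof}

\section{Rough perturbations and prescribed shapes}\label{s:6}

A bounded perturbation may fold the curve at arbitrarily large radii, so Proposition \ref{p:unfold} does not apply. Far from the core, however, the flow is close to $\Phi_t=-|\Phi_r|$, and this equation removes such folds in finite time.

\begin{proof}[Proof of Theorem \ref{t:buc}]
Call a uniformly continuous datum \emph{good} if the conclusion of the theorem holds for it. All data in $\mc X$ are good. By \eqref{e:contr}, good data satisfy $\sup|F^1-F^2|\le\sup|\Phi^1_0-\Phi^2_0|$, and uniform limits of good data are good. After mollifying, we may therefore assume that $\Phi_0\in\mc Y$, with $\Phi_0-\phi_*$ bounded. Moreover, $\Phi_0$ is good if $\Phi(T,\cdot)$ is good for some $T$, with shapes that differ by a translation. It thus suffices to show that some $\Phi(T,\cdot)$ is a uniform limit of elements of $\mc X$.

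Choose $T$ with $\Phi_0(r+2T)\ge\Phi_0(r)$ for all large $r$. Then
\[
\Theta(r):=\min_{|r'-r|\le T}\Phi_0(r')
\]
is nondecreasing for large $r$. It is also Lipschitz, and $\Theta-\phi_*$ is bounded. We claim that
\begin{equation}\label{e:hopf}
\Phi(T,r)-\Theta(r)\to0\qquad\text{as }r\to\infty .
\end{equation}

Let $M=1+\sup|\Phi_r|$ and $\delta>0$. Choose $h\in C^2(\R)$ with $h=0$ on $(-\infty,0]$, $h'>0$ on $(0,\infty)$, and $h'=M$ on $[\delta,\infty)$. For large $\rho$, consider on $0\le t\le T$, $|r-\rho|\le\rho/2$ the $C^2$ functions
\begin{align*}
\Psi^+&=\Phi_0(\rho)+2M\delta+\delta t+h(|r-\rho|-t-\delta),\\
\Psi^-&=\Theta(\rho)-2M\delta-\delta t-h(|r-\rho|+t-T-\delta).
\end{align*}
They satisfy $\Psi^\pm_t=-|\Psi^\pm_r|\pm\delta$. For bounded $p$ we have $B(r,p)=-|p|+\rmO(1/r)$. Also, $h''/(1+r^2h'^2)\to0$ uniformly as $r\to\infty$, because $h''$ is continuous, has compact support, and vanishes wherever $h'$ does. Hence $\Psi^+$ is a supersolution and $\Psi^-$ a subsolution for large $\rho$.

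Since $h(s)\ge M(s-\delta)$ and $\Phi_t$ is bounded, $\Psi^-\le\Phi\le\Psi^+$ holds on the parabolic boundary for large $\rho$. By comparison, it holds in the whole rectangle. At $t=T$ we obtain
\[
\Phi(T,\rho)\ge\Theta(\rho)-(2M+T)\delta,\qquad\Phi(T,r)\le\Phi_0(\rho)+(2M+T)\delta\quad\text{for }|r-\rho|\le T .
\]
Minimizing over $\rho$ in the second inequality proves \eqref{e:hopf}, since $\delta$ is arbitrary.

Finally, let $\Theta_\delta$ be a mollification of $\Theta$ on scale $\delta$. For large $r$, the function $(1-\delta)\Theta_\delta+\delta\phi_*$ has bounded first and second derivatives and slope at least $\delta\omega/2$. By \eqref{e:hopf}, it differs from $\Phi(T,\cdot)$ by at most $C\delta$ for sufficiently large $r$. Joining it to $\Phi(T,\cdot)$ with a cutoff gives an element of $\mc X$ at distance at most $C\delta$ from $\Phi(T,\cdot)$.
\end{proof}

Deformations that start far from the core survive almost unchanged.

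\begin{proposition}\label{p:dense}
Let $G\in C^3(\R)$ satisfy $G(\xi)=\xi$ for $\xi\le0$, $\inf G'>0$, and $\sup(|G'|+|G''|)<\infty$. Set $G_L(\xi)=L+G(\xi-L)$. For large $L$, the shape $F$ of the datum $G_L\circ\phi_*\in\mc X$ satisfies $\sup|F-G_L|\le C/L$, with $C$ independent of $L$.
\end{proposition}

\begin{proof}
The function $G_L(\xi(t,r))$ satisfies the boundary condition and solves \eqref{pde} where $\xi\le L$. Where $\xi\ge L$, we have $r\ge(t+L)/C$, so its residual is $\rmO((t+L)^{-2})$ by \eqref{e:f}. Hence $G_L(\xi)\pm C\bigl(L^{-1}-(t+L)^{-1}\bigr)$ are a super- and a subsolution. We apply Proposition \ref{p:exist} and let $t\to\infty$ at fixed $\xi$.
\end{proof}

\section{Discussion}

The anchored spiral attracts every curve in $\mc X$ exponentially on bounded sets, up to a rotation. In the uniform norm, it attracts none of them except its own rotations. What is forgotten near the core is carried into the far field and stored there in the shape $F$. Theorems \ref{t:shape} and \ref{t:heal} and Proposition \ref{p:dense} are counterparts, for spirals, of the three results on closed curves in \cite{Yag}.

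Several questions remain. We have proved injectivity of the map $\Phi_0\mapsto F$ only on $\mc X$. For the data of Theorem \ref{t:buc}, our argument lacks the curvature bound that enters \eqref{e:orders}. We have not characterized the range of this map, and we have not considered curves that fail to be graphs over the radius.

Finally, the argument depends on the decay of the radial diffusivity like $r^{-2}$. In a reaction-diffusion system, neighboring arms interact, and this adds a radial diffusivity that does not decay \cite{LS,SS}. If the interaction is weak, one may expect the shape $F$ to describe a long transient before healing sets in.

\end{document}
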